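\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Fo}{\mathfrak{F}^{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PR}{\mathcal{M}_{1}(E_0)}
\newcommand{\ts}{t^{*}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimal stopping of partially observed piecewise-deterministic
Markov processes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
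\maketitle

\begin{abstract}
This paper gives a short proof of the theorems of Brandejsky, de Saporta
and Dufour on stopping a piecewise-deterministic Markov process whose
post-jump locations are seen through noise. We first obtain the dynamic
programming equation from a one-step identity for the loss of a stopping
rule. We then deduce the error bounds for the quantized value function and
for the computable stopping time from a single estimate. The coefficient
of the filter quantization error, originally exponential in the horizon,
becomes twice the bound on the reward. One operator in the original
statements has to be corrected, as an example shows.
\end{abstract}

\noindent 60G40, 60J25, 93E11, 93E20

\section{Introduction}

Our purpose is to simplify the solution given by Brandejsky, de Saporta and
Dufour \cite{BSD} to the following problem. A piecewise-deterministic Markov
process (PDMP) $(X_t)$, in the sense of Davis \cite{davis}, moves along a
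flow and jumps at times $T_1<T_2<\cdots$, either spontaneously or on
reaching the boundary of its state space. An observer sees the jump times
and a noisy measurement of each post-jump location, and looks for
\[
\sup_{\sigma\le T_N}\E[g(X_\sigma)]
\]
over the stopping times of the observed filtration.

The solution in \cite{BSD} consists of three theorems (all numbers refer to
the arXiv text). Theorem 4.5 there is a dynamic programming equation in
terms of the filter $\Pi_n$. Theorem 5.8 bounds the error on the value
function when the filter and the inter-jump times are quantized. Theorem
5.17 bounds the loss of the stopping time that this computation provides. We
prove all three, with no additional assumption, as Theorems \ref{th-dp},
\ref{th-value} and \ref{th-stop}. No result of \cite{BSD}, and no general
theorem on optimal stopping or Markov decision processes, is used.

The method of \cite{BSD} combines Gugerli's one-jump operator
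\cite{gugerli}, its quantization by de Saporta, Dufour and Gonzalez
\cite{SDG}, and the quantization of filters by Pham, Runggaldier and Sellami
\cite{PRS}. Ludkovski and Sezer \cite{LS} treat a related stopping problem
for a hidden Markov chain. The closest later work is that of B\"auerle and
Lange \cite{BL}, who reduce a control problem with the same observations to
a discrete-time one; they exclude jumps from the boundary. Cleynen and de
Saporta \cite{CS} use quantization when the jump times are hidden. We know
of no other proof of the theorems of \cite{BSD}. Ours differs from the
original in three ways.

Firstly, we never translate a stopping time. We write its reward as a
backward recursion on one probability space and take conditional
expectations. The resulting identity \eqref{eq-loss} replaces three
arguments of \cite{BSD} (Proposition 4.6, Theorem 4.9 and the first half of
the proof of Theorem 5.17), together with the results on the translation
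operator behind them.

Secondly, we never estimate the normalized filter. Once functions of the
filter are extended homogeneously, the normalization cancels. The
probabilities of jumping before and after a given time add up to one, so
the Lipschitz constant $C_g=\sup|g|$ is preserved at each step. This removes
the stability estimate for the filter and the splitting of the operators in
\cite[Appendix C]{BSD}, where the constant obtained is $(2^{N-n+2}-3)C_g$.
Homogeneous extension is a classical device for partially observed decision
processes, see \cite{SS} and \cite[Section IV]{krish}. Lipschitz dependence
on the prior is also known for such processes, see \cite{KY,molloy}.

Thirdly, we compare the exact and quantized criteria once, uniformly in the
stopping delay. Both error bounds follow from this comparison
\eqref{eq-D}, which replaces the successive four-term decompositions of
\cite[Section 5]{BSD}. The time grid and the elementary bound on a
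difference of indicators are taken from \cite{BSD,SDG}.

One correction is unavoidable. Two different formulas are given in
\cite{BSD} for the expected reward $H$ collected before the next jump. We
use the one in Lemma C.1 there, on which the original proofs rely. It is
explicit, so our scheme evaluates it exactly at the grid points. The other
one, in Definition 4.3 there, is carried over to the scheme in Definition
5.6. With it the dynamic programming equation is false and the scheme need
not converge to the value function. Section \ref{sec-example} shows this,
and also bounds the error of the uncorrected scheme.

The plan is the following. Section \ref{sec-def} states the problem and
Section \ref{sec-filter} computes the filter. Section \ref{sec-dp} proves
the dynamic programming equation and Section \ref{sec-quant} the two error
bounds. Section \ref{sec-example} is not needed for these proofs. Three
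short lemmas are placed in the Appendices.

\section{Definition and notation}\label{sec-def}

\subsection{The process and the assumptions}

Let $E$ be an open subset of $\R^d$. The PDMP has a continuous flow $\Phi$,
a measurable jump rate $\lambda\ge0$ and a Markov kernel $Q$ on
$\overline E$. Let $\ts(x)$ be the time at which the flow started at $x$
hits $\partial E$, and let $\Lambda(x,t)=\int_0^t\lambda(\Phi(x,s))ds$.
Write $T_0=S_0=0$, $S_n=T_n-T_{n-1}$ and $Z_n=X_{T_n}$. Given the past up to
$T_n$, the time $S_{n+1}$ has survival function
\[
t\mapsto\1_{\{t<\ts(Z_n)\}}e^{-\Lambda(Z_n,t)},
\]
and $Z_{n+1}$ is then drawn from $Q(\Phi(Z_n,S_{n+1}),\cdot)$. On
$[T_n,T_{n+1}[$ one has $X_t=\Phi(Z_n,t-T_n)$. The hypotheses of \cite{BSD}
are in force throughout.

\begin{assumption}
Almost surely $T_n\to\infty$, and the $Z_n$ belong to a finite set
$E_0=\{x_1,\dots,x_q\}$. The times $\ts_i=\ts(x_i)$ satisfy
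$0<\ts_1\le\dots\le\ts_q<\infty$. The rate $\lambda$ is bounded by
$C_\lambda>0$. The reward $g$ is measurable and bounded, and
$t\mapsto g(\Phi(x_i,t))$ is $[g]_2$-Lipschitz on $[0,\ts_i]$ for each $i$.
\end{assumption}

For a bounded function $w$ let $C_w=\sup|w|$. We set $\ts_0=0$,
$\T=\{\ts_1,\dots,\ts_q\}$ and
\[
a=[g]_2+2C_gC_\lambda,\qquad b=2C_g(2C_\lambda)^{1/2}.
\]
Measures on $E_0$ are row vectors with norm $|\mu|=\sum_i|\mu^i|$, and $\PR$
is the set of probability vectors.

\subsection{The partially observed problem}

Under $\PP_\pi$ the point $Z_0$ has law $\pi\in\PR$. We omit the subscript
when the initial law is fixed. The observations are a constant $Y_0$ and
$Y_n=\varphi(Z_n)+W_n$ for $n\ge1$. Here $\varphi:E_0\to\R^d$, and the $W_n$
are i.i.d., independent of the process, with density $f_W$. Let $(\Fo_t)$ be
the completed filtration of the process $Y(t)$ equal to $Y_n$ on
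$[T_n,T_{n+1}[$, and let $\Sigma^Y_n$ be the set of its stopping times
$\sigma\le T_n$. Given a horizon $N$, the problem is to maximize
$\E_\pi[g(X_\sigma)]$ over $\Sigma^Y_N$.

The filter is defined by
\[
\Pi^i_n=\PP(Z_n=x_i\mid\G_n),\qquad \G_n=\sigma(Y_k,S_k:k\le n).
\]
Thus $\G_0$ is trivial and $\Pi_0=\pi$. Up to null sets $\G_n=\Fo_{T_n}$, see
Lemma \ref{lem-rule}.

\section{Optimal filtering}\label{sec-filter}

The forced jumps need no separate treatment if the reference measure has an
atom at each point of $\T$. On $\R^d\times\R^+$ let
$\nu(dy,ds)=dy\otimes\big(ds+\sum_{t\in\T}\delta_t(ds)\big)$. Define a
$q\times q$ matrix $M(y,s)$ by $M_{ij}(y,s)=0$ if $s>\ts_i$, and otherwise
\[
M_{ij}(y,s)=e^{-\Lambda(x_i,s)}
\Big(\lambda(\Phi(x_i,s))\1_{\{s\notin\T\}}+\1_{\{s=\ts_i\}}\Big)
Q(\Phi(x_i,s),x_j)\,f_W(y-\varphi(x_j)).
\]

\begin{proposition}\label{prop-filter}
Given $\G_n$, the pair $(Y_{n+1},S_{n+1})$ has $\nu$-density
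$|\Pi_nM(y,s)|$, and
\[
\Pi_{n+1}=\frac{\Pi_nM(Y_{n+1},S_{n+1})}{|\Pi_nM(Y_{n+1},S_{n+1})|}
\quad\text{a.s.}
\]
The law of $(Z_n,S_{n+1},\Pi_{n+1})$ given $\G_n$ is that of
$(Z_0,S_1,\Pi_1)$ under $\PP_{\Pi_n}$.
\end{proposition}

\begin{proof}
By the construction of the process and the independence of the noise,
\[
\PP(Z_n=x_i,\,Z_{n+1}=x_j,\,Y_{n+1}\in dy,\,S_{n+1}\in ds\mid\G_n)
=\Pi^i_nM_{ij}(y,s)\,\nu(dy,ds).
\]
Summing over $i$ and $j$ gives the density, which is a.s.\ positive at the
observed point. Summing over $i$ alone and dividing by the density gives
$\Pi^j_{n+1}$, by Bayes' formula. Both the joint law and this update depend
on $n$ and on the past only through $\Pi_n$, whence the last claim.
\end{proof}

Off $\T$ the conditional density of $S_{n+1}$ is at most $C_\lambda$. Hence,
for every interval $I$ disjoint from $\T$,
\begin{equation}\label{eq-density}
\PP(S_{n+1}\in I\mid\G_n)\le C_\lambda\,\mathrm{length}(I).
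\end{equation}

\section{Dynamic programming}\label{sec-dp}

We first express the reward of a stopping time in terms of the filter, and
then compare it with the solution of the dynamic programming equation.

\subsection{Reduction to complete observation}

\begin{definition}
A \emph{rule} is a sequence $R=(R_n)_{0\le n<N}$ of $[0,\infty]$-valued
delays such that $R_n$ is $\G_n$-measurable. We set $\sigma^R=T_n+R_n$ for
the first $n<N$ with $R_n<S_{n+1}$, and $\sigma^R=T_N$ if there is no such
$n$.
\end{definition}

By Lemma \ref{lem-rule}, the times $\sigma^R$ are exactly the elements of
$\Sigma^Y_N$. The reward $\rho_n$ earned by applying $R$ from time $T_n$ on
is given by $\rho_N=g(Z_N)$ and
\begin{equation}\label{eq-rho}
\rho_n=g(\Phi(Z_n,R_n))\1_{\{S_{n+1}>R_n\}}
+\rho_{n+1}\1_{\{S_{n+1}\le R_n\}},
\end{equation}
a term being zero whenever its indicator is. Let $V^R_n=\E[\rho_n\mid\G_n]$.
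Since $\rho_0=g(X_{\sigma^R})$, one has $V_0^R=\E[g(X_{\sigma^R})]$.

\begin{definition}\label{def-op}
For $\pi\in\PR$, $u\in[0,\infty]$ and $w$ bounded and measurable on $\PR$,
let
\begin{align*}
H(\pi,u)&=\E_\pi\big[g(\Phi(Z_0,u))\1_{\{S_1>u\}}\big]
=\sum_{i=1}^q\pi^i\1_{\{u<\ts_i\}}e^{-\Lambda(x_i,u)}g(\Phi(x_i,u)),\\
Gw(\pi,u)&=\E_\pi\big[w(\Pi_1)\1_{\{S_1\le u\}}\big].
\end{align*}
\end{definition}

As $R_n$ is $\G_n$-measurable, Proposition \ref{prop-filter} gives
\begin{align}
Gw(\Pi_n,R_n)&=\E\big[w(\Pi_{n+1})\1_{\{S_{n+1}\le R_n\}}\mid\G_n\big],
\label{eq-G}\\
V^R_n&=H(\Pi_n,R_n)+\E\big[V^R_{n+1}\1_{\{S_{n+1}\le R_n\}}\mid\G_n\big].
\label{eq-VR}
\end{align}
For the second line, condition \eqref{eq-rho} on $\G_n$ and note that
$\{S_{n+1}\le R_n\}\in\G_{n+1}$.

\subsection{Dynamic programming equation}

\begin{definition}\label{def-v}
Let $v_N(\pi)=\sum_i\pi^ig(x_i)$ and, for $0\le n<N$,
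\[
J_n=H+Gv_{n+1},\qquad v_n(\pi)=\sup_{u\ge0}J_n(\pi,u).
\]
We write $V_n=v_n(\Pi_n)$.
\end{definition}

These functions are bounded and Lipschitz in $\pi$ by Lemma \ref{lem-lip}.
Since $S_1\le\ts_q$, all delays in $[\ts_q,\infty]$ are equivalent.

\begin{definition}\label{def-grid}
Let $\Delta>0$ be less than half of every nonzero gap $\ts_{m+1}-\ts_m$,
$0\le m<q$. The finite set $\U$ consists of $\infty$ and, for each nonzero
gap, of the point $\ts_{m+1}-\Delta$ and the points
$\ts_m+k\Delta\le\ts_{m+1}-\Delta$ with $k=1,2,\dots$
\end{definition}

By Lemma \ref{lem-time}, restricting the delays to $\U$ costs at most
$a\Delta$:
\begin{equation}\label{eq-grid}
0\le v_n(\pi)-\max_{u\in\U}J_n(\pi,u)\le a\Delta .
\end{equation}

\begin{theorem}\label{th-dp}
For $0\le n\le N$ and $\pi\in\PR$,
\[
\sup_{\sigma\in\Sigma^Y_n}\E_\pi[g(X_\sigma)]=v_{N-n}(\pi).
\]
Moreover, if a rule satisfies $J_k(\Pi_k,R_k)\ge V_k-\epsilon_k$ for all
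$k<N$, with constants $\epsilon_k\ge0$, then
$\E_\pi[g(X_{\sigma^R})]\ge v_0(\pi)-\sum_k\epsilon_k$.
\end{theorem}

\begin{proof}
For any rule $V_N^R=V_N$, and \eqref{eq-G} and \eqref{eq-VR} give
\begin{equation}\label{eq-loss}
V_n-V^R_n=\big(V_n-J_n(\Pi_n,R_n)\big)
+\E\big[(V_{n+1}-V^R_{n+1})\1_{\{S_{n+1}\le R_n\}}\mid\G_n\big].
\end{equation}
The first term on the right is nonnegative, so $V_0^R\le V_0$ by backward
induction. If that term is at most $\epsilon_n$ for every $n$, the same
induction gives $V_0-V_0^R\le\sum_k\epsilon_k$. By \eqref{eq-grid}, this
happens with $\epsilon_n=a\Delta$ when $R_n$ is the smallest maximizer of
$J_n(\Pi_n,\cdot)$ on $\U$. Letting $\Delta\to0$ we get
$\sup_RV_0^R=v_0(\pi)$, which by Lemma \ref{lem-rule} is the equation for
$n=N$. The general case is the same statement with horizon $n$, since
$v_{N-n}$ is obtained from $v_N$ by $n$ iterations of one operator.
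\end{proof}

\begin{remark}
The second assertion contains \cite[Theorem 4.9]{BSD}. The delays used there
are $\inf\{u>0:J_k(\Pi_k,u)>V_k-\epsilon_k\}$ with
$\sum_k\epsilon_k=\epsilon$. They are measurable and satisfy our condition
because $J_k(\pi,\cdot)$ is right-continuous, by dominated convergence.
\end{remark}

\section{Numerical approximation by quantization}\label{sec-quant}

\subsection{The quantized scheme}

Fix the initial law and $p\ge1$. Let $(\wh\Pi_n,\wh S_n)$ be the
nearest-neighbour projection of $(\Pi_n,S_n)$ on a finite grid of
$\PR\times\R^+$. The grids are arbitrary, and we use only that the
projection is $\G_n$-measurable. Grid points of probability zero are
ignored. The quantization errors are
\[
\alpha_n=\|\Pi_n-\wh\Pi_n\|_p,\qquad\beta_n=\|S_n-\wh S_n\|_p .
\]

\begin{definition}\label{def-scheme}
Let $\wh v_N=v_N$ and, for $0\le n<N$ and each value $\pi$ of $\wh\Pi_n$,
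\begin{gather*}
\wh G_{n+1}w(\pi,u)
=\E\big[w(\wh\Pi_{n+1})\1_{\{\wh S_{n+1}\le u\}}\mid\wh\Pi_n=\pi\big],\\
\wh J_n=H+\wh G_{n+1}\wh v_{n+1},\qquad
\wh v_n(\pi)=\max_{u\in\U}\wh J_n(\pi,u).
\end{gather*}
We write $\wh V_n=\wh v_n(\wh\Pi_n)$.
\end{definition}

This is the scheme of \cite{BSD} with the term $H$ corrected. The delay
$u=\infty$ accounts for the operator called $\wh K$ there. As in \cite{BSD},
we assume that
\begin{equation}\label{eq-Delta}
\Delta>(2C_\lambda)^{-1/2}\beta_{n+1}^{1/2}\qquad(0\le n<N).
\end{equation}

\subsection{Approximation of the value function}

\begin{theorem}\label{th-value}
Assume \eqref{eq-Delta} and let $\delta_n=2C_g\alpha_n+b\beta_{n+1}^{1/2}$.
Then, for $0\le n<N$,
\[
\|V_n-\wh V_n\|_p\le\|V_{n+1}-\wh V_{n+1}\|_p+a\Delta+\delta_n .
\]
In particular
$|V_0-\wh V_0|\le Na\Delta+\sum_{n<N}\delta_n+C_g\alpha_N$.
\end{theorem}

The constants $a$ and $b$ are those of \cite[Theorem 5.8]{BSD}. In place of
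$2C_g\alpha_n$, that theorem has the larger quantity
$([v_n]+4C_g+2[v_{n+1}])\alpha_n+2[v_{n+1}]\alpha_{n+1}$, where $[v_n]$ is a
Lipschitz constant of $v_n$.

The proof rests on one lemma. We extend each function $w$ on $\PR$ to
$\R_+^q$ by $w(\mu)=|\mu|\,w(\mu/|\mu|)$ and $w(0)=0$, and we denote by
$\Lip(w)$ the Lipschitz constant of the extension.

\begin{lemma}\label{lem-quant}
Assume \eqref{eq-Delta}. If $\Lip(w)<\infty$ and $\wh w$ is any function of
the values of $\wh\Pi_{n+1}$, then
\begin{multline*}
\Big\|\max_{u\in\U}\big|(Gw-\wh G_{n+1}\wh w)(\wh\Pi_n,u)\big|\Big\|_p\\
\le\|w(\Pi_{n+1})-\wh w(\wh\Pi_{n+1})\|_p+\Lip(w)\alpha_n
+2C_w(2C_\lambda\beta_{n+1})^{1/2}.
\end{multline*}
\end{lemma}

\begin{proof}
Write $S=S_{n+1}$, $\wh S=\wh S_{n+1}$,
$\xi=w(\Pi_{n+1})-\wh w(\wh\Pi_{n+1})$ and
$\wh\E=\E[\,\cdot\mid\wh\Pi_n]$. Since $\wh\Pi_n$ is $\G_n$-measurable,
\eqref{eq-G} gives
$\wh\E[Gw(\Pi_n,u)]=\wh\E[w(\Pi_{n+1})\1_{\{S\le u\}}]$. Therefore
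$(Gw-\wh G_{n+1}\wh w)(\wh\Pi_n,u)$ equals
\begin{equation}\label{eq-split}
\wh\E\Big[\xi\1_{\{\wh S\le u\}}+\big(Gw(\wh\Pi_n,u)-Gw(\Pi_n,u)\big)
+w(\Pi_{n+1})\big(\1_{\{S\le u\}}-\1_{\{\wh S\le u\}}\big)\Big].
\end{equation}
The last difference vanishes for $u=\infty$. Let $u\in\U$ be finite and
$0<\eta<\Delta$. The indicators can differ only if $u$ lies between $S$ and
$\wh S$, so
\[
\big|\1_{\{S\le u\}}-\1_{\{\wh S\le u\}}\big|
\le\eta^{-1}|S-\wh S|+\1_{\{|S-u|<\eta\}} .
\]
As $u$ is at distance at least $\Delta$ from $\T$, \eqref{eq-density} gives
$\wh\E[\1_{\{|S-u|<\eta\}}]\le2C_\lambda\eta$. Also
$\Lip(Gw(\cdot,u))\le\Lip(w)$ by Lemma \ref{lem-lip}. Hence, for all
$u\in\U$, the modulus of \eqref{eq-split} is at most
\[
\wh\E\Big[|\xi|+\Lip(w)|\Pi_n-\wh\Pi_n|+C_w\eta^{-1}|S-\wh S|\Big]
+2C_wC_\lambda\eta .
\]
This does not depend on $u$, and $\wh\E$ is a contraction of $L^p$. Take
$\eta=(2C_\lambda)^{-1/2}\beta_{n+1}^{1/2}$, which \eqref{eq-Delta} allows,
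or let $\eta\to0$ if $\beta_{n+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-value}]
Let $D_n=\max_{u\in\U}|J_n(\Pi_n,u)-\wh J_n(\wh\Pi_n,u)|$. By Lemma
\ref{lem-lip}, replacing $\Pi_n$ by $\wh\Pi_n$ changes $J_n$ by at most
$C_g|\Pi_n-\wh\Pi_n|$. The remaining difference is
$Gv_{n+1}-\wh G_{n+1}\wh v_{n+1}$ at $(\wh\Pi_n,u)$, and Lemma
\ref{lem-quant} applies to it with $C_w$ and $\Lip(w)$ at most $C_g$. Thus
\begin{equation}\label{eq-D}
\|D_n\|_p\le\|V_{n+1}-\wh V_{n+1}\|_p+\delta_n .
\end{equation}
By \eqref{eq-grid}, $|V_n-\wh V_n|\le a\Delta+D_n$, which proves the first
bound. Summing over $n$ and using $\|V_N-\wh V_N\|_p\le C_g\alpha_N$ gives
the second.
\end{proof}

\subsection{A computable $\epsilon$-optimal stopping time}

Let $\wh R_n$ be the smallest maximizer of $\wh J_n(\wh\Pi_n,\cdot)$ on $\U$.
It is $\G_n$-measurable, so $\wh R$ is a rule and $\wh U_N=\sigma^{\wh R}$
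belongs to $\Sigma^Y_N$. This is the construction of
\cite[Section 5.3]{BSD}. Let $\overline V_n=V_n^{\wh R}$ be the conditional
expected reward of this rule applied from $T_n$ on. Then
$\overline V_N=V_N$ and $\overline V_0=\E[g(X_{\wh U_N})]$.

\begin{theorem}\label{th-stop}
Assume \eqref{eq-Delta}. Then, for $0\le n<N$,
\[
\|V_n-\overline V_n\|_p\le\|V_{n+1}-\overline V_{n+1}\|_p
+\|V_n-\wh V_n\|_p+\|V_{n+1}-\wh V_{n+1}\|_p+\delta_n .
\]
\end{theorem}

\begin{proof}
Since $\wh V_n=\wh J_n(\wh\Pi_n,\wh R_n)$, one has
$|V_n-J_n(\Pi_n,\wh R_n)|\le|V_n-\wh V_n|+D_n$. Insert this in
\eqref{eq-loss}, take $L^p$ norms and use \eqref{eq-D}.
\end{proof}

In \cite[Theorem 5.17]{BSD} our term $2C_g\alpha_n$ is replaced by the
larger $(7C_g+4[v_{n+1}])\alpha_n+2[v_{n+1}]\alpha_{n+1}$. The pair
$(\Pi_n,S_n)$ lies in a compact set, so fine grids make $\alpha_n$,
$\beta_n$ and then $\Delta$ as small as desired. Hence, for any
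$\epsilon>0$, they can be chosen so that $\wh U_N$ is $\epsilon$-optimal.

\section{Example: the need for the correction}\label{sec-example}

Let $\gamma(\pi,u)=\sum_i\pi^i\1_{\{u<\ts_i\}}g(\Phi(x_i,u))$. In place of
$H$, Definitions 4.3 and 5.6 of \cite{BSD} have respectively
\[
H^\circ(\pi,u)=\gamma(\pi,u)\,\PP_\pi(S_1>u),\qquad
\wh H^\circ_{n+1}(\pi,u)=\gamma(\pi,u)\,\PP(\wh S_{n+1}>u\mid\wh\Pi_n=\pi).
\]
These products treat the hidden location and the next inter-jump time as
independent. We mark with $\circ$ the quantities obtained by using them in
Definitions \ref{def-v} and \ref{def-scheme}.

Take $E={]0,3[}$, $\Phi(x,t)=x+t$, $x_1=2$, $x_2=1$ and
$\lambda=\1_{]0,1[}$, with $Q(x,\cdot)$ uniform on $E_0\setminus\{x\}$. Let
$\varphi=0$, $g=-1$, $N=2$ and $Z_0=x_1$. Every stopping time earns $-1$.
All jumps are forced, $S_1=1$, $S_2$ is uniform on $\{1,2\}$, and
$\Pi_1=\Pi_2=(\frac12,\frac12)$. Grids of at most two points therefore have
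no quantization error. For $1\le u<2$, at the point $\Pi_1$, both products
equal $-\frac14$ and $Gv_2=-\frac12$. All other delays give the total $-1$.
It follows that
\[
V_1^\circ=\wh V_1^\circ=V_0^\circ=\wh V_0^\circ=-\tfrac34
\qquad\text{for every }\Delta<\tfrac12 .
\]
So $v^\circ_0$ is not the value function, and $\wh V^\circ_0$ does not tend
to the value as $\Delta\to0$.

Our argument still bounds the error of the uncorrected scheme, with respect
to either $V_n$ or $V_n^\circ$.

\begin{proposition}\label{prop-printed}
Assume \eqref{eq-Delta} and let $\kappa=\sup|H-H^\circ|$.
\begin{enumerate}
\item[(i)] Theorems \ref{th-value} and \ref{th-stop} hold for the scheme
$\wh V^\circ$ and its rule, with $\delta_n$ replaced by
$3C_g\alpha_n+2b\beta_{n+1}^{1/2}+\kappa$.
\item[(ii)] Theorem \ref{th-value} holds for the pair
$(V^\circ,\wh V^\circ)$, with $\delta_n$ replaced by
$6(N-n)C_g\alpha_n+2b\beta_{n+1}^{1/2}$.
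\end{enumerate}
\end{proposition}

\begin{proof}
One has $H^\circ-\wh H^\circ_{n+1}=\gamma\cdot(\wh G_{n+1}1-G1)$, with
$|\gamma|\le C_g$ and $\Lip(1)=1$. By Lemma \ref{lem-quant} with
$w=\wh w=1$, this difference adds $C_g\alpha_n+b\beta_{n+1}^{1/2}$ to the
right side of \eqref{eq-D}. Adding $\kappa$ for $H-H^\circ$ gives (i).

For (ii), write
$J^\circ_n(\pi,u)=\E_\pi[\gamma(\pi,u)\1_{\{S_1>u\}}
+v^\circ_{n+1}(\Pi_1)\1_{\{S_1\le u\}}]$. Then $|v^\circ_n|\le C_g$ by
induction. The proof of Lemma \ref{lem-time} applies to $J_n^\circ$, because
$\gamma(\pi,\cdot)$ is $[g]_2$-Lipschitz on each $[\ts_m,\ts_{m+1}[$. The
extension of $H^\circ(\cdot,u)$ is $A(\mu)B(\mu)/|\mu|$, where the linear
forms $A$ and $B$ have coefficients bounded by $C_g$ and $1$. Its partial
derivatives are thus bounded by $3C_g$. By induction and the first assertion
of Lemma \ref{lem-lip}, $\Lip(J_n^\circ(\cdot,u))$ and $\Lip(v_n^\circ)$ are
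at most $(3k+1)C_g$, where $k=N-n$. In the proof of \eqref{eq-D}, the
coefficient of $C_g\alpha_n$ then becomes $(3k+1)+(3k-2)+1=6k$.
\end{proof}

\begin{remark}
Proposition \ref{prop-printed} has $2b$ where \cite{BSD} prints $b$. The
argument of \cite{BSD} also gives $2b$: the proof of Lemma 5.14 there ends
with $2C_g(\eta^{-1}\beta_{n+1}+2\eta C_\lambda)$, whose minimum is
$2b\beta_{n+1}^{1/2}$.

With general grids, $b$ is in fact too small for the uncorrected scheme.
Take $N=2$, $p=\Delta=1$, $\varphi=0$ and four states with disjoint
trajectories. The initial state jumps at time $5$ to one of two states with
exit times $2.1$ and $5$, the former with probability $1.2c$. Along these
two trajectories $g=1$, and the rate is $c$ up to time $2$ and zero
afterwards. All their jumps lead to the fourth state, whose exit time is
$5$. Elsewhere $g=-1$ and $\lambda=0$. Quantize $S_2$ on $\{\frac13,1,5\}$
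and everything else exactly. As $c\to0$, one has
$\beta_2\sim(\frac23+1.32)c<2c$, so that \eqref{eq-Delta} holds and
$a\Delta+b\beta_2^{1/2}<6c$. Yet $V_2=\wh V_2^\circ$, $V_1=V_1^\circ=1$ and
$1-\wh V_1^\circ\ge2\PP(\wh S_2\le1)\sim6.4c$.
\end{remark}

\appendix

\section{Structure of the stopping times}

The next lemma is classical for point processes, see
\cite[Appendix A2, Theorem T33]{bremaud}. We include a proof.

\begin{lemma}\label{lem-rule}
Up to null sets, $\Sigma^Y_N$ is the set of the times $\sigma^R$, and
$\Fo_{T_n}=\G_n$.
\end{lemma}

\begin{proof}
The noise has a density, so $Y_n\ne Y_{n-1}$ a.s. The $T_n$ are therefore
the successive jump times of the step process $Y(\cdot)$. Hence they are
stopping times and $\G_n\subset\Fo_{T_n}$. Given a rule, $T_n+R_n$ is
$\Fo_{T_n}$-measurable and at least $T_n$, so it is a stopping time. Thus
\[
\{\sigma^R\le t\}=\{T_N\le t\}\cup\bigcup_{n<N}
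\{T_n+R_n\le t,\ T_n+R_n<T_{n+1}\}\in\Fo_t ,
\]
and $\sigma^R\in\Sigma^Y_N$.

Conversely, let $\sigma$ be a stopping time and fix $n$. On $\{t<T_{n+1}\}$,
each $Y(s)$ with $s\le t$ equals the $\G_n$-measurable variable
$Y(s\wedge T_n)$. The events that agree a.s.\ on $\{t<T_{n+1}\}$ with an
event of $\G_n$ form a $\sigma$-field, which therefore contains $\Fo_t$. For
each rational $t\ge0$, choose $A_t\in\G_n$ agreeing in this way with
$\{\sigma\le t\}$. The variable
$\tau_n=\inf\{t\in\mathbb Q^+:A_t\text{ occurs}\}$ is $\G_n$-measurable, and
\[
\tau_n\wedge T_{n+1}=\sigma\wedge T_{n+1}\quad\text{a.s.}
\]
Put $R_n=(\tau_n-T_n)^+$. Then $R_n\ge S_{n+1}$ if $\sigma\ge T_{n+1}$, and
$R_n=\sigma-T_n<S_{n+1}$ if $T_n\le\sigma<T_{n+1}$. So $\sigma=\sigma^R$
a.s.\ when $\sigma\in\Sigma_N^Y$.

Finally, for $A\in\Fo_{T_n}$, apply this construction to the stopping time
equal to $T_n$ on $A$ and to $T_{n+1}$ elsewhere. It gives
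$A=\{\tau_n=T_n\}$ a.s., an event of $\G_n$.
\end{proof}

\section{Lipschitz properties}

Recall that $\Lip$ refers to the extension $w(\mu)=|\mu|\,w(\mu/|\mu|)$ to
$\R^q_+$.

\begin{lemma}\label{lem-lip}
For every $u\in[0,\infty]$ one has $\Lip(Gw(\cdot,u))\le\Lip(w)$. Moreover
$\Lip(J_n(\cdot,u))$, $\Lip(v_n)$ and $\sup_{\PR}|v_n|$ are at most $C_g$.
\end{lemma}

\begin{proof}
In Proposition \ref{prop-filter}, the density of the observation is the
denominator of the filter. The two cancel, and
\[
Gw(\mu,u)=\int\1_{\{s\le u\}}\,w\big(\mu M(y,s)\big)\,\nu(dy,ds),
\]
first for $\mu\in\PR$ and then on $\R^q_+$ by homogeneity. Let
$F_i=\PP_{\delta_{x_i}}(S_1\le u)=\sum_j\int\1_{\{s\le u\}}M_{ij}\,d\nu$.
This formula and the linearity of $H(\cdot,u)$ give
\begin{align*}
|Gw(\mu,u)-Gw(\tilde\mu,u)|&\le\Lip(w)\sum_i|\mu^i-\tilde\mu^i|\,F_i,\\
|H(\mu,u)-H(\tilde\mu,u)|&\le C_g\sum_i|\mu^i-\tilde\mu^i|\,(1-F_i).
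\end{align*}
The first line proves the first assertion. If $\Lip(v_{n+1})\le C_g$, adding
the two lines gives $\Lip(J_n(\cdot,u))\le C_g$, and taking the supremum
over $u$ gives $\Lip(v_n)\le C_g$. The induction starts from the linear
function $v_N$. Finally $|v_n(\pi)|=|v_n(\pi)-v_n(0)|\le C_g$.
\end{proof}

\begin{lemma}\label{lem-time}
Inequality \eqref{eq-grid} holds for all $\pi\in\PR$ and $0\le n<N$.
\end{lemma}

\begin{proof}
By definition,
\[
J_n(\pi,u)=\E_\pi\big[g(\Phi(Z_0,u))\1_{\{S_1>u\}}
+v_{n+1}(\Pi_1)\1_{\{S_1\le u\}}\big].
\]
Let $\ts_m\le t<u<\ts_{m+1}$. The integrands for $t$ and $u$ agree on
$\{S_1\le t\}$ and differ by at most $[g]_2(u-t)$ on $\{S_1>u\}$. They differ
by at most $2C_g$ on $\{t<S_1\le u\}$, whose probability is at most
$C_\lambda(u-t)$ by \eqref{eq-density}. So $J_n(\pi,\cdot)$ is $a$-Lipschitz
on $[\ts_m,\ts_{m+1}[$. Each point of this interval is within $\Delta$ of a
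point of $\U$ in the same interval. Finally, $J_n(\pi,u)=J_n(\pi,\infty)$
for $u\ge\ts_q$, and $\infty\in\U$.
\end{proof}

\end{document}
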